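# A short proof of Sokal's theorems on the leading root of the partial theta function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $-\xi(y)$ be the leading root of the partial theta function. Sokal determined the signs of all coefficients of $\xi$, $\xi^{-1}$ and $\xi^{-2}$ using $q$-series transformations. We prove all three results by factoring one cubic polynomial and performing one induction. The method also proves Sokal's conjectures on the leading root of the three-variable Rogers–Ramanujan function concerning positivity and the critical exponent, in the range $-1<q\le 0$.

## 1. Introduction

All series are formal. We write $f\succeq g$ if every coefficient of $f-g$ is nonnegative.

The partial theta function is $\Theta_0(x,y)=\sum_{n\ge0}x^ny^{\binom n2}$. Its leading root is $x=-\xi(y)$, where

$$
1-\xi+y\xi^2-y^3\xi^3+y^6\xi^4-y^{10}\xi^5+\cdots=0. \tag{1}
$$

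This equation determines each coefficient of $\xi$ from the preceding ones. It therefore has a unique power series solution,

$$
\xi=1+y+2y^2+4y^3+9y^4+21y^5+52y^6+\cdots .
$$

**Theorem 1** (Sokal [4, Theorems 1.1–1.3]).

- **(a)** *All coefficients of $\xi$ are strictly positive.*
- **(b)** *All coefficients of $\xi^{-1}$ after the constant term are strictly negative.*
- **(c)** *All coefficients of $\xi^{-2}$ after the constant term are strictly negative, except that the coefficient of $y^3$ is zero.*

### Previous proofs

Write $(u;y)_n=\prod_{0\le j<n}(1-uy^j)$. Sokal's proof rests on the identities

$$
\frac{\Theta_0(x,y)}{(-x;y)_\infty}
=(y;y)_\infty\sum_{n\ge0}\frac{y^n}{(y;y)_n(-x;y)_n}
=\sum_{n\ge0}\frac{(-x)^ny^{n^2}}{(y;y)_n(-x;y)_n}.
$$

The first expansion follows from Euler's two product expansions, and gives (a) by a monotone iteration. The second is a limiting case of Heine's second ${}_2\phi_1$ transformation. It gives (b) and (c) through two further propositions and an estimate.

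Prellberg [3] interprets the coefficients of $\xi$ by trees decorated with polyominoes. His September 2026 revision also recovers (b) and (c). He starts from the same identities.

Flores and González-Meneses [1] use the Garside structure of braid monoids to show that the coefficients of $\xi$ count certain positive braids. This gives a different proof of (a). These are the proofs known to me.

### What is new

Section 2 proves all of Theorem 1 directly from (1). It uses no $q$-series identity, infinite product or combinatorial model, and it quotes no result. The only expansion needed is the geometric series.

The general plan, dividing (1) by an invertible series to obtain a positive recursion, is Sokal's. He divides by an infinite product. The new observation is that the single factor $1-y\xi$ is enough. It divides the sum of the first four terms of (1) exactly. The remaining terms can be taken in pairs, provided the induction hypothesis is that the coefficients are *nondecreasing*.

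Monotonicity itself was known as a consequence of the earlier proofs [3]. The squaring in our last step has counterparts in [4, §5] and [3, Theorem 11].

Section 3, which is not needed for Theorem 1, applies the method to conjectures from [4].

## 2. Proof of Theorem 1

**Step 1: divide by $1-y\xi$.** The first four terms of (1) factor:

$$
(1-y^3\xi^3)-\xi(1-y\xi)=(1-y\xi)\bigl(1-(1-y)\xi+y^2\xi^2\bigr).
$$

For even $n\ge4$, the terms containing $\xi^n$ and $\xi^{n+1}$ add up to $y^{\binom n2}\xi^n(1-y^n\xi)$. Dividing (1) by $1-y\xi$ therefore gives

$$
(1-y)\xi=1+\xi^2P, \tag{2}
$$

where

$$
P=y^2+\sum_{n=4,6,8,\dots}y^{\binom n2}\,\xi^{n-2}\left(1+\frac{(y-y^n)\xi}{1-y\xi}\right). \tag{3}
$$

**Step 2: induction.** Write $\xi=\sum_j a_jy^j$, with $a_j=0$ for $j<0$. Let $m\ge1$ and suppose that $1=a_0\le a_1\le\dots\le a_{m-1}$. Then the series

$$
\xi,\qquad \frac1{1-y\xi}=\sum_{k\ge0}(y\xi)^k,\qquad (y-y^n)\xi=\sum_j(a_{j-1}-a_{j-n})\,y^j
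$$

have nonnegative coefficients in degrees less than $m$. Every term of (3) carries a positive power of $y$. Hence $P-y^2$ and $\xi^2P$ have nonnegative coefficients in degrees up to and including $m$. By (2),

$$
a_m-a_{m-1}=[y^m]\,\xi^2P\ge0 .
$$

By induction, $1=a_0\le a_1\le a_2\le\cdots$ and $P\succeq y^2$. This proves (a).

**Step 3: the inverse powers.** Dividing (2) by $\xi$ gives $\xi^{-1}+\xi P=1-y$. This equation and its square give

$$
\begin{aligned}
1-\xi^{-1}&=y+\xi P&&\succeq\ y+y^2\xi,\\
1-\xi^{-2}&=2y-y^2+2P+\xi^2P^2&&\succeq\ 2y+y^2+y^4\xi^2 .
\end{aligned}
$$

By (a), the first line proves (b), and the second proves (c) in every degree except $3$. Since $P=y^2+O(y^6)$, the equality in the second line shows that the coefficient of $y^3$ is zero. $\blacksquare$

*Remark.* If the sum in (3) is dropped, (2) becomes $M=1+yM+y^2M^2$, the equation of the Motzkin numbers $1,1,2,4,9,21,51,\dots$. This explains why the first six coefficients of $\xi$ are Motzkin numbers.

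## 3. A further application

Let $[n]_q=1+q+\dots+q^{n-1}$. Sokal also considered the leading root $-\xi$ of the three-variable Rogers–Ramanujan function

$$
\widetilde R(x,y,q)=\sum_{n\ge0}\frac{x^ny^{\binom n2}}{[1]_q[2]_q\cdots[n]_q},
$$

which equals $\Theta_0$ when $q=0$. For any real series $\xi$ with constant term $1$, define polynomials $b_m(\alpha)$ by

$$
\frac{\xi^\alpha-1}{\alpha}=\sum_{m\ge1}b_m(\alpha)\,y^m .
$$

At $\alpha=0$ the left side means $\log\xi$.

Sokal [4, §§1, 7] conjectured that $\xi$ has strictly positive coefficients for every $q>-1$. He further conjectured that there is a critical exponent $\alpha_\star(q)$ such that all $b_m(\alpha)$ are nonnegative exactly when $\alpha\ge\alpha_\star(q)$. Its conjectured properties include being equal to $-3$ on $(-1,-\frac12]$ and strictly increasing on $[-\frac12,1]$. For $-1<q\le0$ he also observed numerically that $b_m(\alpha)\ge0$ whenever $\alpha\ge-3$ and $m\ne3$.

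He notes in [4, §6] that he does not see how to extend his proof to $-1<q<0$, and I know of no later proof in that range. The argument of Section 2 does extend, because it uses very little about the tail of (1).

**Theorem 2.** *Let $1=c_0=c_1=c_2\ge c_3\ge c_4\ge\dots\ge0$ be real numbers, and let $\xi$ be the power series satisfying $\sum_{n\ge0}c_n(-\xi)^ny^{\binom n2}=0$. Then:*

1. *Statements (a) and (b) of Theorem 1 hold for $\xi$.*
2. *We have $b_m(\alpha)\ge0$ whenever $\alpha\ge-3$ and $m\neq3$.*
3. *All $b_m(\alpha)$ are nonnegative if and only if*
$$
\alpha\ \ge\ \max\left\{-3,\ \frac{-9+\sqrt{1+24c_3}}2\right\}.
$$

For parts 2 and 3 we use the classical formula for powers of the Catalan series [2, §5.4]. Write $r^{\overline j}=r(r+1)\cdots(r+j-1)$, with $r^{\overline 0}=1$. If the power series $C(w)$ satisfies $C=1+wC^2$, then for every real $\alpha$,

$$
C^\alpha=1+\alpha\sum_{k\ge1}\frac{(\alpha+k+1)^{\overline{k-1}}}{k!}\,w^k. \tag{4}
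$$

**Proof.** *Part 1.* The computation of Step 1 gives (2) with $P=y^2+Q$, where

$$
Q=\frac{(1-c_3)y^3\xi}{1-y\xi}
+\sum_{n=4,6,\dots}y^{\binom n2}\xi^{n-2}
\left(c_{n+1}+\frac{(c_n-c_{n+1})+c_{n+1}(y-y^n)\xi}{1-y\xi}\right).
$$

The constants $1-c_3$, $c_{n+1}$ and $c_n-c_{n+1}$ are nonnegative, so Step 2 applies unchanged. It gives $(1-y)\xi\succeq1$ and $Q\succeq0$. Statements (a) and (b) follow as before.

*Part 2.* The formula for $Q$ shows that it is $\xi$ times a series with nonnegative coefficients. Hence $(1-y)Q\succeq0$.

By (2), the series $C=(1-y)\xi$ satisfies $C=1+wC^2$ with $w=P/(1-y)^2$. By continuity we may assume $\alpha\ne0$. Then (4) gives

$$
\frac{\xi^\alpha-1}{\alpha}
=\frac{(1-y)^{-\alpha}-1}{\alpha}
+\sum_{k\ge1}\frac{(\alpha+k+1)^{\overline{k-1}}}{k!}\,\frac{P^k}{(1-y)^{\alpha+2k}}.
$$

Put $t=\alpha+3\ge0$. We bound the terms of the sum from below.

- The term $k=1$ is $(y^2+Q)(1-y)^{1-t}\succeq y^2(1-y)^{1-t}$, because $(1-y)Q\succeq0$ and $(1-y)^{-t}\succeq0$.
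- The term $k=2$ is $\frac t2P^2(1-y)^{-1-t}\succeq\frac t2y^4(1-y)^{-1-t}$.
- The terms with $k\ge3$ are $\succeq0$.

Since $[y^j](1-y)^{-r}=r^{\overline j}/j!$, we obtain for $m\ge4$

$$
\begin{aligned}
b_m(\alpha)&\ge t^{\overline{m-3}}\left(\frac{(t-1)(t-2)}{m!}+\frac{t-1}{(m-2)!}+\frac1{2\,(m-4)!}\right)\\
&=\frac{t^{\overline{m-3}}}{m!}\left[(t-1)(t-2)+m(m-1)\left(t-1+\binom{m-2}2\right)\right].
\end{aligned}
$$

As $\binom{m-2}2\ge1$ and $m(m-1)\ge3$, the square bracket is at least $(t-1)(t-2)+3t=t^2+2$. Thus $b_m(\alpha)\ge0$ for $m\ge4$.

The defining equation gives $\xi=1+y+2y^2+(5-c_3)y^3+O(y^4)$, so

$$
b_1(\alpha)=1,\qquad b_2(\alpha)=\frac{\alpha+3}2,\qquad b_3(\alpha)=\frac{(\alpha+4)(\alpha+5)}6-c_3 .
$$

This settles $m=1$ and $m=2$.

*Part 3.* The condition $b_2(\alpha)\ge0$ forces $\alpha\ge-3$. For such $\alpha$, part 2 leaves only the condition $b_3(\alpha)\ge0$, which is then equivalent to $\alpha\ge\frac12\bigl(-9+\sqrt{1+24c_3}\bigr)$. $\blacksquare$

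**Corollary 3.** *Let $-1<q\le0$, and let $-\xi$ be the leading root of $\widetilde R(x,y,q)$. Then parts 1 and 2 of Theorem 2 hold for $\xi$. The critical exponent exists and equals*

$$
\alpha_\star(q)=\max\left\{-3,\ -\frac92+\frac12\sqrt{1+\frac{24(1+q)^2}{1+q+q^2}}\right\}.
$$

*In particular, $\alpha_\star=-3$ on $(-1,-\frac12]$, and $\alpha_\star$ increases strictly from $-3$ to $-2$ on $[-\frac12,0]$.*

**Proof.** Replace $y$ by $(1+q)y$. This changes the sign of no coefficient, and it turns $\widetilde R$ into $\sum_n c_nx^ny^{\binom n2}$ with

$$
c_n=\frac{(1+q)^{\binom n2}}{[1]_q\cdots[n]_q}.
$$

We have $c_0=c_1=c_2=1$. From $[1]_q=1$ and $[n+1]_q=1+q[n]_q$, induction gives $1+q\le[n]_q\le1$ for all $n\geq 1$. Therefore

$$
0<\frac{c_{n+1}}{c_n}=\frac{(1+q)^n}{[n+1]_q}\le1\qquad(n\ge1),
$$

and Theorem 2 applies with $c_3=(1+q)^2/(1+q+q^2)$. This function of $q$ has derivative $(1-q^2)/(1+q+q^2)^2>0$. It equals $\frac13$ at $q=-\frac12$ and $1$ at $q=0$, which gives the last assertion. $\blacksquare$

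We make no claim about $q>0$, a range that includes the deformed exponential function at $q=1$.
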